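\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\Lipom}{\mathcal C^{+1}(\Omega)}
\newcommand{\Cont}{\mathcal C^{0}(\Omega)}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\vpsi}{\vec\psi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof for Curie-Weiss-Potts models]{A short proof of convergence for generalized Curie-Weiss-Potts models}
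\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leplaideur and Watbled on generalized Curie-Weiss-Potts models over a compact alphabet: the Gibbs measures converge to a convex combination of the conformal measures attached to the quadratic equilibrium states. The spectral theory of the original proof is replaced by one elementary contraction inequality for the ratios $\CL^nf/\CL^n\one$, where $\CL$ is the transfer operator. The supporting results on the spectral gap and on the quadratic pressure are proved in full. We end with the mean-field $XY$ model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main motivations}

In \cite{LW2}, which extends \cite{LW1}, Leplaideur and Watbled studied mean-field Hamiltonians of the form $-\frac1{2n}\|S_n\vpsi\|^2$ on a subshift with compact alphabet. Their main result, Theorem \ref{th-GCWP} below, identifies the limit of the Gibbs measures. It rests on a spectral gap for the transfer operator (Theorem \ref{th-gap}) and on a description of the equilibrium states for the quadratic pressure (Theorem \ref{th-quad}). Our goal is a simpler proof of the whole chain.

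Most of the work in \cite{LW2} goes into Theorem \ref{th-gap}. The eigen-measure is obtained from the Schauder-Tychonoff theorem, quasi-compactness from the Ionescu-Tulcea--Marinescu theorem, simplicity of the eigenvalue from Krasnosel'skii's theory of positive operators, and regularity from spectral perturbation theory. Semi-continuity of the gap is then invoked to make the estimates uniform in the potential.

Here we look directly at the ratios $f_n=\CL^nf/\CL^n\one$. A distortion estimate shows that their oscillation, plus a small multiple of their Lipschitz constant, decreases geometrically (Lemma \ref{lem-contract}). The eigen-measure is then $\nu(f)=\lim f_n$, the eigenvalue is $\nu(\CL\one)$, and the eigenfunction is a telescoping product. The spectral gap comes with the construction, and it is uniform on bounded sets of potentials, which is what Theorem \ref{th-GCWP} requires. Beyond basic analysis, the only result quoted in the proofs of the three theorems is the implicit function theorem.

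\medskip
Other ways to avoid quasi-compactness are known. Bowen \cite{Bowen} proves convergence by hand, after finding the eigen-measure and the eigenfunction as fixed points. The cone method \cite{Birkhoff,Liverani} goes through Hilbert's projective metric and Birkhoff's contraction theorem. The closest arguments to ours are the couplings of Kloeckner, Lopes and Stadlbauer \cite{KLS} and of Korepanov, Kosloff and Melbourne \cite{KKM}, which also give uniform constants. The first needs a separate construction of the eigenfunction and does not cover subshifts of finite type. The second starts from a given reference measure. Lemma \ref{lem-contract} needs no eigenvector in advance, and no projective metric or coupling.

The ideas combined in that lemma are classical. Oscillations of ratios were used by Hopf \cite{Hopf}, the passage from a Harnack inequality to decay of oscillation is familiar from Moser \cite{Moser}, and the small weight in the seminorm is in the spirit of Hairer and Mattingly \cite{HM}. We obtain analyticity from the implicit function theorem, as in \cite{GKLM}.

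\medskip
Theorem \ref{th-quad} is proved in \cite{LW2} by Legendre duality; see \cite{BKL} for general nonlinearities. We complete a square instead. This is the quadratic case of Bogoliubov's linearization, which Bru, de Siqueira Pedra and Lopes brought to this subject \cite{BPL1,BPL2}. They quote the Ruelle-Perron-Frobenius theory, and the limits of Gibbs measures in \cite{BPL1} are obtained, for finite alphabets and one potential, by adapting \cite{LW1}. For the last step we keep the Hubbard-Stratonovich formula and the Laplace method, as in \cite{EN,LW1,LW2}. A single rescaling treats both cases of Theorem \ref{th-GCWP}.

\subsection{Settings and results}

\subsubsection{The shift and the transfer operator}

We fix a compact metric space $(E,d)$, a Borel probability $\rho$ on $E$ with full support, and a continuous function $A:E\times E\to\{0,1\}$. We assume that $A$ is mixing: there is $N\ge1$ such that
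\begin{equation}\label{eq-mixing}
\forall a,b\in E\ \ \exists z_1,\dots,z_{N-1}\in E,\quad A(a,z_1)A(z_1,z_2)\cdots A(z_{N-1},b)=1 .
\end{equation}
The further assumptions (H) and (A2) of \cite{LW2} will not be needed. The shift $\sigma$ acts on the compact space
$$\Om=\{x\in E^{\N}:\ A(x_i,x_{i+1})=1\text{ for all }i\ge0\},$$
with metric $d_\Om(x,y)=\sum_{i\ge0}2^{-i-1}d(x_i,y_i)$ and diameter $D$. The set of invariant probabilities is $M_\sigma(\Om)$. We write
$$\mu(f)=\int f\,d\mu,\qquad \osc f=\max f-\min f,\qquad S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i.$$
The real Lipschitz functions form a Banach algebra $\Lipom$ for the norm $\|f\|_L=\|f\|_\infty+\Lip f$. It is dense in the space $\Cont$ of continuous functions.

For $\phi\in\Lipom$ the transfer operator is
$$\CL_\phi f(x)=\int_{\{a\,:\,A(a,x_0)=1\}}e^{\phi(ax)}f(ax)\,d\rho(a).$$
Let $r_\phi$ be its spectral radius on $\Cont$ and let $P(\phi)=\log r_\phi$. We also fix $\vpsi\in\Lipom^q$, give $\R^q$ its Euclidean norm, and put
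$$\CP(\bt)=P(\bt\cdot\vpsi),\qquad \CH(\bz,\vpsi)=\inf_{\bt\in\R^q}\{\CP(\bt)-\bt\cdot\bz\},$$
and $I(\vpsi)=\{\mu(\vpsi):\mu\in M_\sigma(\Om)\}$.

\begin{theorem}\label{th-gap}
For each $\phi\in\Lipom$ there are a probability $\nu_\phi$ and a positive $G_\phi\in\Lipom$ with $\CL_\phi^*\nu_\phi=r_\phi\nu_\phi$, $\CL_\phi G_\phi=r_\phi G_\phi$ and $\nu_\phi(G_\phi)=1$. The measure $\mu_\phi=G_\phi\nu_\phi$ is invariant, and the following hold.
\begin{enumerate}
\item For each $R>0$ there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq-gap}
\|r_\phi^{-n}\CL_\phi^nf-\nu_\phi(f)G_\phi\|_L\le C\theta^n\|f\|_L
\end{equation}
whenever $\|\phi\|_L\le R$, $f\in\Lipom$ and $n\ge0$. In particular $r_\phi$ is a simple eigenvalue on $\Lipom$, the rest of the spectrum has modulus at most $\theta r_\phi$, and $\nu_\phi$, $G_\phi$ are unique.
\item $P$ is convex and real-analytic, and its derivative at $\phi$ is $f\mapsto\mu_\phi(f)$. In particular $\CP$ is real-analytic.
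\item $\CH(\bz,\vpsi)$ is finite for $\bz\in\nabla\CP(\R^q)$ and equals $-\infty$ for $\bz\notin I(\vpsi)$.
\end{enumerate}
\end{theorem}

As in \cite{LW2}, $\nu_\phi$ is called the \emph{conformal measure} and $\mu_\phi$ the \emph{dynamical Gibbs measure}.

\subsubsection{Quadratic pressure}

\begin{definition}\label{def-entropy}
The entropy of $\mu\in M_\sigma(\Om)$ is
$$\widehat\CH(\mu)=\inf_{\phi\in\Lipom}\{P(\phi)-\mu(\phi)\}.$$
For $\beta\ge0$, the quadratic pressure $\CP_2(\beta)$ is the supremum over $M_\sigma(\Om)$ of
$$F(\mu)=\widehat\CH(\mu)+\frac\beta2\|\mu(\vpsi)\|^2 .$$
\end{definition}

In \cite{LW2} the entropy is written as the infimum of $\CH(\mu(\vec\chi),\vec\chi)$ over $\vec\chi\in\Lipom^q$. This is the same number, since $\bt\cdot\vec\chi$ ranges over all of $\Lipom$. The auxiliary function is
$$\varphi_\beta(\bt)=P(\beta\bt\cdot\vpsi)-\frac\beta2\|\bt\|^2 .$$
By a \emph{maximum} of $\varphi_\beta$ we mean a point where it attains its supremum.

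\begin{theorem}[Quadratic equilibrium states]\label{th-quad}
For every $\beta\ge0$ we have $\CP_2(\beta)=\max\varphi_\beta$. An invariant probability maximizes $F$ if and only if it equals $\mu_{\beta\bt\cdot\vpsi}$ for some maximum $\bt$ of $\varphi_\beta$.
\end{theorem}

\subsubsection{The generalized Curie-Weiss-Potts model}

Let $H_n=-\frac1{2n}\|S_n\vpsi\|^2$. Fix any probability $m$ on $\Om$, which serves as a boundary condition. The \emph{probabilistic Gibbs measure} is the probability given by
\begin{equation}\label{eq-PGM}
\mu_{n,\beta}(f)=\frac1{Z_{n,\beta}}\int\CL_0^n\big(e^{-\beta H_n}f\big)\,dm,
\end{equation}
where $Z_{n,\beta}$ is the normalizing constant.

\begin{remark}
In \cite{LW2} this measure is defined as $Z_{n,\beta}^{-1}e^{-\beta H_n}\rho^{\otimes\N}$. If $A\equiv1$, that is exactly \eqref{eq-PGM} with $m=\rho^{\otimes\N}=\nu_0$. Otherwise $\{A=0\}$ has positive $\rho\otimes\rho$-measure, so $\rho^{\otimes\N}(\Om)=0$ and the definition has to be interpreted. Formula \eqref{eq-PGM} is the form used in the computation of \cite[\S4.1]{LW2}, and we allow every $m$. The choice $m=\nu_0$ always gives the probability proportional to $e^{-\beta H_n}\nu_0$.
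\end{remark}

\begin{theorem}[Convergence of the Gibbs measures]\label{th-GCWP}
Let $\beta>0$. Assume that $q=1$, or that $d^2\varphi_\beta$ is invertible at every maximum of $\varphi_\beta$. Then $\varphi_\beta$ has finitely many maxima $\bt_1,\dots,\bt_\ell$, and
$$\mu_{n,\beta}\longrightarrow\frac{\sum_jc_j\,\nu_{\beta\bt_j\cdot\vpsi}}{\sum_jc_j}\qquad\text{weakly as }n\to\infty,$$
where the weights $c_j\ge0$, not all zero, are given by \eqref{eq-weights}. For $\beta=0$ and any $q$, the limit is $\nu_0$.
\end{theorem}

By Theorem \ref{th-quad}, the conformal measures in this formula are those associated with the quadratic equilibrium states.

\subsection{Plan of the paper}

Section \ref{sec-gap} contains the contraction inequality and the proof of Theorem \ref{th-gap}. Theorems \ref{th-quad} and \ref{th-GCWP} are deduced in Sections \ref{sec-quad} and \ref{sec-GCWP}. Section \ref{sec-XY} treats the $XY$ model, whose maxima can be degenerate.

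\section{Proof of Theorem \ref{th-gap}}\label{sec-gap}

\subsection{A distortion estimate}

Write $x\sim y$ if $A(\cdot,x_0)=A(\cdot,y_0)$. By uniform continuity of $A$ there is $\varepsilon>0$ such that $d_\Om(x,y)<\varepsilon$ implies $x\sim y$. So there are finitely many classes, each open and closed. We have
\begin{equation}\label{eq-iterate}
\CL_\phi^kf(x)=\int_{\{w\in E^k\,:\,wx\in\Om\}}e^{S_k\phi(wx)}f(wx)\,d\rho^{\otimes k}(w).
\end{equation}
If $x\sim y$, the domains of integration for $x$ and $y$ are the same, and $d_\Om(wx,wy)=2^{-k}d_\Om(x,y)$.

In particular $\Lip(\CL_0f)\le\max(\frac12\Lip f,\frac2\varepsilon\|f\|_\infty)$, so $\CL_0$ is bounded on $\Lipom$. Since $\CL_\phi f=\CL_0(e^\phi f)$, the operator $\CL_\phi$ on $\Lipom$ depends analytically on $\phi$ and has norm at most $e^{\|\phi\|_L}\|\CL_0\|$.

For a class $U$ and a point $x$, the set $\{w\in E^N:wx\in U\}$ is open, is non-empty by \eqref{eq-mixing}, and depends only on $U$ and the class of $x$. As $\rho$ has full support, there is $\delta>0$ such that
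\begin{equation}\label{eq-delta}
\CL_0^N\one_U\ge\delta\quad\text{on $\Om$, for every class }U.
\end{equation}

We now fix $R$, take $\|\phi\|_L\le R$ and write $\CL=\CL_\phi$. \emph{The constants $B,p,\kappa,\theta,C$ below depend on $\phi$ only through $R$}, and $C$ may change from line to line. From $\CL_0\one\ge\CL_0^N\one\ge\delta$ we get
\begin{equation}\label{eq-L1}
\delta e^{-R}\le\CL\one\le e^R .
\end{equation}

\begin{lemma}\label{lem-distortion}
There is $B>0$ with the following property. If $k\ge N$, and $h>0$ satisfies $\Lip(\log h)\le2^{k+1}$, then
$$\osc(\log\CL^kh)\le B\quad\text{and}\quad\Lip(\log\CL^kh)\le B .$$
\end{lemma}

\begin{proof}
Let $x\sim y$ and $j\ge0$. For $w\in E^j$ with $wx\in\Om$ we have $|S_j\phi(wx)-S_j\phi(wy)|\le R\,d_\Om(x,y)$. Comparing the integrands in \eqref{eq-iterate} gives
\begin{equation}\label{eq-local}
|\log\CL^jh(x)-\log\CL^jh(y)|\le(R+2^{k+1-j})\,d_\Om(x,y).
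\end{equation}
Let $g=\CL^{k-N}h$, and let $U$ be a class on which $g$ attains its maximum. By \eqref{eq-local},
$$e^{-(R+2^{N+1})D}\,\one_U\le\frac g{\max g}\le\one .$$
Applying $\CL^N$ and using \eqref{eq-delta}, we obtain
$$\osc(\log\CL^kh)\le B_0:=(R+2^{N+1})D+2NR-\log\delta .$$
The difference quotients of $\log\CL^kh$ are therefore at most $B_0/\varepsilon$ between different classes. Within a class they are at most $R+2$, by \eqref{eq-local}. Take $B=\max(B_0,B_0/\varepsilon,R+2)$.
\end{proof}

\subsection{Contraction of the ratios}

Choose an integer $p\ge N$ with $2^p>2Be^{2B}$, so that
$$\kappa:=1-e^{-2B}+2^{-p}\cdot2B\in(0,1).$$
For $f\in\Lipom$ put
$$f_n=\frac{\CL^nf}{\CL^n\one},\qquad [f]=\osc f+2^{-p}\Lip f .$$
The inequalities $a\CL^n\one\le\CL^nf\le b\CL^n\one$ are preserved by $\CL$. Hence $\min f_n$ is non-decreasing and $\max f_n$ is non-increasing in $n$.

\begin{lemma}\label{lem-contract}
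If $k\ge p$, and if $n=0$ or $n\ge N$, then $[f_{n+k}]\le\kappa[f_n]$.
\end{lemma}

\begin{proof}
If $f_n$ is constant, so is $f_{n+k}$. Suppose it is not. Adding a constant to $f$ adds the same constant to every $f_j$, so we may assume that $\min f_n=2^{-p}\Lip f_n>0$. Then
$$\Lip(\log f_n)\le2^p\qquad\text{and}\qquad 0<f_{n+k}\le\max f_n=[f_n].$$
Also $\Lip(\log\CL^n\one)\le B\le2^p$, trivially if $n=0$ and by Lemma \ref{lem-distortion} if $n\ge N$. So Lemma \ref{lem-distortion} applies both to $h=\CL^n\one$ and to $h=\CL^nf=f_n\,\CL^n\one$. Taking the quotient, we see that $\log f_{n+k}$ has oscillation and Lipschitz constant at most $2B$. Therefore
$$\osc f_{n+k}\le(1-e^{-2B})[f_n]\qquad\text{and}\qquad\Lip f_{n+k}\le2B[f_n],$$
which gives $[f_{n+k}]\le\kappa[f_n]$.
\end{proof}

\subsection{The conformal measure and the spectral gap}

Every $n\ge p$ is a sum of $\lfloor n/p\rfloor$ integers that are at least $p$, so Lemma \ref{lem-contract} gives $[f_n]\le\kappa^{\lfloor n/p\rfloor}[f]$. Thus $\min f_n$ and $\max f_n$ have a common limit $\nu(f)$. With $\theta=\kappa^{1/p}$ we get
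\begin{equation}\label{eq-ratio}
\|f_n-\nu(f)\|_L\le2^p[f_n]\le C\theta^n\|f\|_L\qquad(n\ge0).
\end{equation}
The values $n<p$ are absorbed in $C$, by \eqref{eq-L1} and the bound on the norm of $\CL$. The functional $\nu$ is linear and $\min f\le\nu(f)\le\max f$, so it is a probability measure.

Put $r=\nu(\CL\one)$ and apply \eqref{eq-ratio} to $f=\CL\one$, whose ratios are $u_n=\CL^{n+1}\one/\CL^n\one$. Both $u_n$ and $r$ are at least $\delta e^{-R}$, so $\|\log(u_n/r)\|_L\le C\theta^n$. Hence
$$r^{-n}\CL^n\one=\exp\sum_{j=0}^{n-1}\log\frac{u_j}r\ \longrightarrow\ G:=\exp\sum_{j=0}^\infty\log\frac{u_j}r>0$$
in $\Lipom$, with error at most $C\theta^n$ and with $\|G\|_L\le C$. Multiplying by $f_n$ and using \eqref{eq-ratio} again,
\begin{equation}\label{eq-gap2}
\|r^{-n}\CL^nf-\nu(f)G\|_L\le C\theta^n\|f\|_L .
\end{equation}

We set $\nu_\phi=\nu$ and $G_\phi=G$, and read the spectral statements off \eqref{eq-gap2}. The norm of $\CL^n$ on $\Cont$ is $\|\CL^n\one\|_\infty$, so $r=r_\phi$. Applying \eqref{eq-gap2} to $\one$, to $\CL f$ and to $G$ gives in turn
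$$\CL G=rG,\qquad\nu(\CL f)=r\nu(f),\qquad\nu(G)=1.$$
So $\CL$ preserves the splitting $\Lipom=\R G\oplus\ker\nu$, and its spectral radius on $\ker\nu$ is at most $\theta r$. If $\CL^*\nu'=r\nu'$, then \eqref{eq-gap2} gives $\nu'=\nu'(G)\nu$. Finally $G\nu$ is invariant, because
$$\nu(G\cdot f\circ\sigma)=r^{-1}\nu\big(\CL(G\cdot f\circ\sigma)\big)=r^{-1}\nu(f\,\CL G)=\nu(Gf).$$
This proves the opening assertions of Theorem \ref{th-gap} and item (1).

\subsection{Regularity of the pressure}

By \eqref{eq-gap}, $P(\phi)=\lim\frac1n\log\CL_\phi^n\one(x)$ for any $x$. Each term is convex in $\phi$ by \eqref{eq-iterate} and H\"older's inequality, so $P$ is convex.

We use the analytic implicit function theorem \cite[\S15]{Deimling}: if an analytic map $\Phi(\xi,\eta)$ between Banach spaces vanishes at $(\xi_0,\eta_0)$ and $\partial_\eta\Phi(\xi_0,\eta_0)$ is an isomorphism, then $\Phi(\xi,\eta(\xi))=0$ near $\xi_0$ for an analytic map $\eta(\cdot)$ with $\eta(\xi_0)=\eta_0$. Apply it at the point $(0,0,r)$ to the equation
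\begin{equation}\label{eq-implicit}
\CL_{\phi+f}(G+g)-s\,(G+g)=0,
\end{equation}
with parameter $f\in\Lipom$ and unknown $(g,s)\in\ker\nu\times\R$. The partial derivative is $(g,s)\mapsto(\CL-r)g-sG$. It is an isomorphism onto $\ker\nu\oplus\R G$, since $\CL-r$ is invertible on $\ker\nu$. We get an analytic solution $(g(f),s(f))$ for small $f$, with $G+g(f)>0$.

Integrating \eqref{eq-implicit} against $\nu_{\phi+f}$ gives $s(f)=r_{\phi+f}$, so $P$ is analytic. Integrating it against $\nu$ gives
$$r_{\phi+f}=r\,\nu\big(e^f(G+g(f))\big)=r\big(1+\mu_\phi(f)+O(\|f\|_L^2)\big),$$
because $\nu(g(f))=0$ and $\|g(f)\|_L=O(\|f\|_L)$. This proves item (2).

For item (3), if $\bz\in\nabla\CP(\R^q)$ then the convex function $\bt\mapsto\CP(\bt)-\bt\cdot\bz$ has a critical point, so its infimum is attained. The set $I(\vpsi)$ is compact and convex, and it contains $\nabla\CP(\R^q)$ by item (2). If $\bz\notin I(\vpsi)$, choose $\bt$ with $\bt\cdot(\bz'-\bz)\le-1$ for all $\bz'\in I(\vpsi)$. Then $s\mapsto\CP(s\bt)-s\bt\cdot\bz$ has derivative at most $-1$, so it is unbounded below. \qed

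\section{Proof of Theorem \ref{th-quad}}\label{sec-quad}

We first note that
\begin{equation}\label{eq-crude}
\|\CL^n_{\beta\bt\cdot\vpsi}f\|_\infty\le e^{n\beta\|\vpsi\|_\infty\|\bt\|}\|f\|_\infty .
\end{equation}
So for $\beta>0$ the function $\varphi_\beta$ tends to $-\infty$ at infinity, and its maxima form a non-empty compact set. For $\beta=0$ it is constant. In both cases let $M=\max\varphi_\beta$.

By Definition \ref{def-entropy}, $\widehat\CH(\mu)\le P(\phi)-\mu(\phi)$. Equality means that $\phi$ minimizes the convex differentiable function $P-\mu$. By Theorem \ref{th-gap}(2), this happens exactly when $\mu=\mu_\phi$. Take $\phi=\beta\bt\cdot\vpsi$ and add $\frac\beta2\|\mu(\vpsi)\|^2$ to both sides. We find
\begin{equation}\label{eq-square}
F(\mu)\le\varphi_\beta(\bt)+\frac\beta2\|\bt-\mu(\vpsi)\|^2,
\end{equation}
with equality if and only if $\mu=\mu_{\beta\bt\cdot\vpsi}$.

The choice $\bt=\mu(\vpsi)$ gives $F(\mu)\le M$. It also shows that if $F(\mu)=M$, then this $\bt$ is a maximum and $\mu=\mu_{\beta\bt\cdot\vpsi}$. Conversely, if $\bt$ is any maximum, the equality case of \eqref{eq-square} gives $F(\mu_{\beta\bt\cdot\vpsi})\ge M$. \qed

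\section{Proof of Theorem \ref{th-GCWP}}\label{sec-GCWP}

By density it is enough to find the limit of $\mu_{n,\beta}(f)$ for $f\in\Lipom$. For $\beta=0$, \eqref{eq-gap} gives $\mu_{n,0}(f)=m(\CL_0^nf)/m(\CL_0^n\one)\to\nu_0(f)$. From now on $\beta>0$.

\subsection{Reduction to an integral near the maxima}

The Hubbard-Stratonovich formula is the Gaussian identity
$$e^{-\beta H_n}=\Big(\frac{n\beta}{2\pi}\Big)^{q/2}\int_{\R^q}e^{-\frac{n\beta}2\|\bt\|^2}e^{\beta\bt\cdot S_n\vpsi}\,d\bt .$$
Insert it in \eqref{eq-PGM}, and use Fubini's theorem and $\CL_0^n(e^{S_n\phi}f)=\CL_\phi^nf$. This gives
\begin{equation}\label{eq-J}
\mu_{n,\beta}(f)=\frac{J_n(f)}{J_n(\one)},\qquad J_n(f)=\int_{\R^q}e^{n(\varphi_\beta(\bt)-M)}a_n(\bt,f)\,d\bt,
\end{equation}
where $a_n(\bt,f)=r_{\beta\bt\cdot\vpsi}^{-n}\,m(\CL^n_{\beta\bt\cdot\vpsi}f)$. By Theorem \ref{th-gap}, the functions $a_n(\cdot,f)$ are continuous and converge uniformly on compact sets to
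$$a(\bt,f)=m(G_{\beta\bt\cdot\vpsi})\,\nu_{\beta\bt\cdot\vpsi}(f).$$
In particular they are uniformly bounded on compact sets, and $a(\cdot,f)$ is continuous. The next lemma requires no assumption on the maxima.

\begin{lemma}\label{lem-tail}
If an open set $V$ contains all the maxima of $\varphi_\beta$, then the contribution of $\R^q\setminus V$ to $J_n(f)$ is $O(e^{-cn})$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq-crude} there is $K>0$ such that the integrand is at most $e^{-n\|\bt\|}\|f\|_\infty$ in absolute value for $\|\bt\|\ge K$. This region contributes $O(e^{-Kn})$. On the compact set $\{\|\bt\|\le K\}\setminus V$, the $a_n(\cdot,f)$ are uniformly bounded and $\varphi_\beta-M$ is at most a negative constant.
\end{proof}

\subsection{The contribution of the maxima}

Under either hypothesis of the theorem, at each maximum $\bt$ we have
\begin{equation}\label{eq-taylor}
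\varphi_\beta(\bt+\bu)=M-Q(\bu)+o(\|\bu\|^k)\qquad(\bu\to0),
\end{equation}
where $Q$ is a homogeneous polynomial of some degree $k\ge2$, positive away from $0$. If the Hessian is invertible, it is negative definite and $k=2$. If $q=1$, then $\varphi_\beta-M$ is analytic on $\R$ and not identically zero, so its Taylor series at $\bt$ has a first non-zero term. At a maximum this term has even degree and a negative coefficient.

By \eqref{eq-taylor} the maxima are isolated. They form a compact set, so there are finitely many. Call them $\bt_1,\dots,\bt_\ell$, with polynomials $Q_j$ and degrees $k_j$. Choose disjoint open balls $V_j$ centered at $\bt_j$ such that $\varphi_\beta(\bt_j+\bu)-M\le-\frac12Q_j(\bu)$ for $\bt_j+\bu\in V_j$.

In the integral over $V_j$, substitute $\bt=\bt_j+n^{-1/k_j}\bu$. The integrand is then bounded by a constant times $e^{-Q_j(\bu)/2}$, and it converges pointwise to $e^{-Q_j(\bu)}a(\bt_j,f)$. By dominated convergence,
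$$n^{q/k_j}\int_{V_j}e^{n(\varphi_\beta(\bt)-M)}a_n(\bt,f)\,d\bt\ \longrightarrow\ a(\bt_j,f)\int_{\R^q}e^{-Q_j(\bu)}\,d\bu .$$
Let $k_*=\max_jk_j$ and
\begin{equation}\label{eq-weights}
c_j=\begin{cases}\displaystyle m(G_{\beta\bt_j\cdot\vpsi})\int_{\R^q}e^{-Q_j(\bu)}\,d\bu&\text{if }k_j=k_*,\\[2mm]0&\text{if }k_j<k_*.\end{cases}
\end{equation}
Summing over $j$ and using Lemma \ref{lem-tail}, we obtain
$$n^{q/k_*}J_n(f)\longrightarrow\sum_jc_j\,\nu_{\beta\bt_j\cdot\vpsi}(f).$$
For $f=\one$ the limit is $\sum_jc_j>0$. The theorem follows from \eqref{eq-J}. \qed

\section{Application to the mean-field \texorpdfstring{$XY$}{XY} model}\label{sec-XY}

We finish by recovering the limit computed in \cite[\S5]{LW2}. Let $E$ be the unit circle in $\R^2$ with its uniform probability $\rho$, and let $A\equiv1$, $\vpsi(x)=x_0$ and $\beta>0$. Then $\CL_{\beta\bt\cdot\vpsi}\one$ is the constant $I_0(\beta\|\bt\|)$, where $I_0$ is the modified Bessel function. Hence $G_{\beta\bt\cdot\vpsi}=\one$, $a_n(\bt,\one)=1$, and
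$$\varphi_\beta(\bt)=\log I_0(\beta\|\bt\|)-\frac\beta2\|\bt\|^2 .$$

To locate the maxima we use a product formula, a device familiar from Lee-Yang theory \cite{Newman}. If $j_1<j_2<\cdots$ are the positive zeros of the ordinary Bessel function of order zero, then \cite[\S15.41]{Watson}
$$I_0(s)=\prod_{i\ge1}\Big(1+\frac{s^2}{j_i^2}\Big)=1+\frac{s^2}4+O(s^4).$$
So $\varphi_\beta$ is a strictly concave function of $\|\bt\|^2$, with slope $\beta(\beta-2)/4$ at $0$. Its maxima therefore form a single circle $\|\bt\|=\tau$, and $\tau=0$ if and only if $\beta\le2$.

By continuity of $\varphi_\beta$, we have $e^{cn}J_n(\one)\to\infty$ for every $c>0$. By Lemma \ref{lem-tail}, restricting both integrals in \eqref{eq-J} to $\{\bt:|\|\bt\|-\tau|<\eta\}$ thus changes their ratio by $o(1)$, for any $\eta>0$. On this set the weight $e^{n\varphi_\beta}$ is rotation invariant, and $a_n(\bt,f)$ converges uniformly to the continuous function $\nu_{\beta\bt\cdot\vpsi}(f)$. Letting $n\to\infty$ and then $\eta\to0$, we conclude that
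$$\mu_{n,\beta}\longrightarrow\int_E\nu_{\beta\tau\bu\cdot\vpsi}\,d\rho(\bu)\qquad\text{weakly}.$$

\end{document}
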